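\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ii}{\mathbf i}

\begin{document}

\title{Counting factorable induced subgraphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a graph on $r$ vertices and let $H$ be an $n$-vertex graph with minimum degree at least $(1-1/\chi_{cr}(F)+\gamma)n$. Han, Wang and Zhao proved that the random induced subgraph $H[p]$ has an $F$-factor with probability at least $1/(rq)-o(1)$, where $q\le(2r-1)^r$ is the order of a coset group. They derived this from a structural theorem for hypergraphs. We give a short proof of both results. We label the vertices by elements of a finite abelian group, and tile a random set whose labels sum to zero by using blocks of a random ordering of that set as absorbers. Neither the Han--Treglown theorem nor lattice point counting is needed. The argument also gives the optimal range $p(1-p)n\to\infty$, an exponentially small error term, and the bound $q\le r^{r-2}$, which is attained for stars.
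\end{abstract}

\maketitle

\section{Introduction}

\subsection{Factors in (hyper)graphs}
Let $F$ and $H$ be $k$-uniform hypergraphs, or $k$-graphs for short. A family of vertex-disjoint copies of $F$ in $H$ is an \emph{$F$-packing}, and it is an \emph{$F$-factor} if no vertex is left uncovered. When $F$ is a single edge these are matchings and perfect matchings. For $1\le\ell<k$, we write $\delta_\ell(H)$ for the least number of edges through an $\ell$-set of vertices.

In graphs, the minimum degree that forces an $F$-factor was found by Hajnal and Szemer\'edi~\cite{HS} for cliques, and by K\"uhn and Osthus~\cite{KO}, up to an additive constant, for every $F$. A lower degree may suffice if a few vertices can stay uncovered. Let $\sigma(F)$ be the least size of a colour class over all proper $\chi(F)$-colourings of $F$, and define the \emph{critical chromatic number} by
$\chi_{cr}(F)=(\chi(F)-1)|V(F)|/(|V(F)|-\sigma(F))$.

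\begin{theorem}[Koml\'os~\cite{Kom}]\label{thm:komlos}
Let $F$ be a graph with at least one edge, let $\lambda>0$ and let $n$ be sufficiently large. Every $n$-vertex graph with minimum degree at least $(1-1/\chi_{cr}(F))n$ has an $F$-packing that misses at most $\lambda n$ vertices.
\end{theorem}

For matchings the corresponding parameter is $c^*_{k,\ell}$. This is the infimum of those $x$ for which $\delta_\ell(H)\ge x\binom{n-\ell}{k-\ell}$ forces a perfect fractional matching in every large $n$-vertex $k$-graph $H$. It is known that $c^*_{k,\ell}\ge1/k$, with equality for $\ell=k-1$; see~\cite{AFHRRS,RRS06}.

\begin{theorem}[K\"uhn, Osthus and Townsend~\cite{KOT}; see {\cite[Lemma 2.6]{CGHW}}]\label{thm:kot}
Let $k\ge3$, $1\le\ell<k$ and $\gamma,\lambda>0$, and let $n$ be sufficiently large. Every $n$-vertex $k$-graph $H$ with $\delta_\ell(H)\ge(c^*_{k,\ell}+\gamma)\binom{n-\ell}{k-\ell}$ has a matching that misses at most $\lambda n$ vertices.
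\end{theorem}

Above these thresholds a factor can still be blocked by divisibility. Such obstructions were described in terms of lattices by Keevash and Mycroft~\cite{KM} and by Keevash, Knox and Mycroft~\cite{KKM}. Han~\cite{Han} combined this description with the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS09}, and Han and Treglown~\cite{HT} obtained from it a general criterion for the existence of $F$-factors.

\subsection{Factors in random induced subgraphs}
Let $V_p$ be the random set that contains each vertex of $H$ independently with probability $p$, and write $H[p]=H[V_p]$. Dragani\'c, Keevash and M\"uyesser~\cite{DKM} studied the Hamiltonicity of $H[1/2]$ for regular Dirac graphs, answering a question of Erd\H os and Faudree. Their conjecture on clique factors in the same model was proved by Sun, Wei and Yang~\cite{SWY}. Han, Wang and Zhao then treated arbitrary $F$.

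\begin{theorem}[Han, Wang and Zhao {\cite[Theorem 1.5]{HWZ}}]\label{thm:hwz}
Let $F$ be an $r$-vertex graph with $\chi(F)\ge2$, put $h=2^{r^{\chi(F)-1}}r-2$, and let $\gamma,\varepsilon>0$. For some $C'$ and all large $n$ the following holds. If $H$ is an $n$-vertex graph with $\delta(H)\ge(1-1/\chi_{cr}(F)+\gamma)n$, and if $p\ge C'(\log n/n)^{1/h}$ and $p(1-p)\ge C'n^{-1/2}$, then $H[p]$ has an $F$-factor with probability at least $1/(rq)-\varepsilon$ for some integer $q\le(2r-1)^r$.
\end{theorem}

They deduce this, and two analogues for perfect matchings, from a structural theorem~\cite[Theorem 3.2]{HWZ}. Its proof shows that $H[p]$ inherits the minimum degree, a partition into closed sets, and the robust index vectors of $H$. A further random split is used to cover the exceptional vertices, and the Han--Treglown criterion is applied to what remains. The probability $1/(rq)$ is computed by counting lattice points in boxes.

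\subsection{Main results}
We give a direct proof of the structural theorem (Theorem~\ref{thm:main} below) and of its three applications. It yields the following stronger forms of the applications.

\begin{theorem}\label{thm:graph}
Let $F$ be an $r$-vertex graph with $\chi(F)\ge2$ and let $\gamma>0$. There is $C>0$ with the following property. For every $n$-vertex graph $H$ with $\delta(H)\ge(1-1/\chi_{cr}(F)+\gamma)n$ there is a positive integer $q\le r^{r-2}$ such that, for all $p\in[0,1]$,
\begin{equation}\label{eq:main}
\PP\bigl[H[p]\text{ has an $F$-factor}\bigr]\ge\frac1{rq}-Ce^{-p(1-p)n/C}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:matching}
Let $F$ be a single edge on $r=k\ge3$ vertices and let $\gamma>0$. There is $C>0$ such that an $n$-vertex $k$-graph $H$ satisfies \eqref{eq:main} for all $p\in[0,1]$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item with some $q\le k^{k-2}$, if $\delta_\ell(H)\ge(c^*_{k,\ell}+\gamma)\binom{n-\ell}{k-\ell}$ for some $1\le\ell<k$;
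\item with some $q\le s-1$, if $\delta_{k-1}(H)\ge(1/s+\gamma)n$ for some integer $2\le s\le k$.
\end{enumerate}
\end{theorem}

The error term in \eqref{eq:main} is below $\varepsilon$ as soon as $p(1-p)n$ exceeds a large constant. Hence Theorem~\ref{thm:graph} contains Theorem~\ref{thm:hwz}, and Theorem~\ref{thm:matching} contains \cite[Theorems 1.6 and 1.7]{HWZ}. As in~\cite{HWZ}, the integer $q$ is the order of a coset group.

The main simplification is to count absorbers once, in $H$ itself. If the sample is listed in random order, then consecutive blocks of the list are random subsets of $V(H)$, so the sample supplies its own absorbers. Only the minimum degree has to be inherited. The exceptional vertices are absorbed like all the others, and a character sum replaces the lattice point count. Apart from textbook inequalities, we quote only Theorems~\ref{thm:komlos} and~\ref{thm:kot} and one concentration bound. In particular, we do not need the theorem of Shokoufandeh and Zhao~\cite{SZ} on packings with bounded leftover, which is used in~\cite{HWZ}.

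Several ingredients are known, and we prove them in the form we need. The absorbers are built as in Lo and Markstr\"om~\cite{LM} and Han~\cite{Han}. The idea of attaching a vector to each exceptional vertex comes from~\cite{HWZ}. Releasing a few copies of $F$ to correct a residue goes back to~\cite{KKM}, as does the bound on $q$ under a codegree condition. Lemma~\ref{lem:partition} follows Han's partition argument~\cite{Han,Han2}. Lemmas~\ref{lem:sample} and~\ref{lem:fourier} are standard; compare~\cite{FK} and~\cite{Dia}, respectively.

\medskip
Section~\ref{sec:prelim} fixes notation and collects the tools. Section~\ref{sec:structural} states the structural theorem and derives Theorems~\ref{thm:graph} and~\ref{thm:matching} from it. Its proof is in Section~\ref{sec:proof}, which does not use the lemmas of Section~\ref{sec:structural}. Section~\ref{sec:sharp} gives two examples.

\section{Notation and Preliminaries}\label{sec:prelim}

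\subsection{Notation}
Throughout, $1\le\ell<k$ and a $k$-graph $F$ on $r\ge2$ vertices are fixed, and all constants may depend on them. The host $H$ is a $k$-graph on a set $V$ of $n$ vertices. We write $x\ll y$ when $x>0$ is chosen sufficiently small in terms of $y$. Since \eqref{eq:main} is trivial for $n\le C$ when $C\ge2$, we may always assume that $n$ is large.

Let $\delta(F,\ell)$ be the infimum of all $x$ with the following property: for every $\lambda>0$, every sufficiently large $H$ with $\delta_\ell(H)\ge x\binom{n-\ell}{k-\ell}$ has an $F$-packing missing at most $\lambda n$ vertices. We call $H$ \emph{$\gamma$-dense} if
\[
\delta_\ell(H)\ge(\delta(F,\ell)+\gamma)\binom{n-\ell}{k-\ell}.
\]
By Theorems~\ref{thm:komlos} and~\ref{thm:kot}, the hosts in Theorems~\ref{thm:graph} and~\ref{thm:matching} are $\gamma$-dense.

A set $S\subseteq V$ is \emph{factorable} if $H[S]$ has an $F$-factor; this includes $S=\emptyset$. A \emph{connector} for distinct vertices $u,v$ is a set $T\subseteq V\setminus\{u,v\}$ such that $T\cup\{u\}$ and $T\cup\{v\}$ are factorable. We say that $u,v$ are \emph{$(\beta,t)$-reachable} if they have at least $\beta n^{tr-1}$ connectors of size $tr-1$. A set is \emph{$(\beta,t)$-closed} if any two of its vertices are $(\beta,t)$-reachable.

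Given a partition $\mathcal P=\{V_0,V_1,\dots,V_d\}$ of $V$, where $V_0$ may be empty, the \emph{index vector} of $S\subseteq V$ is $\ii(S)=(|S\cap V_1|,\dots,|S\cap V_d|)$. A vector with coordinate sum $r$ is \emph{$\mu$-robust} if it is the index vector of at least $\mu n^r$ copies of $F$. Such copies avoid $V_0$. Let $L=L^\mu_{\mathcal P,F}(H)$ be the subgroup of $\ZZ^d$ generated by the $\mu$-robust vectors. It lies in the group $L_{\max}$ of vectors with coordinate sum divisible by $r$, and $L_{\max}/L$ is the \emph{coset group}. If the coset group has order $q$, then $|\ZZ^d/L|=rq$. We denote the unit vectors by $\mathbf u_1,\dots,\mathbf u_d$.

\subsection{Preliminaries}
Connectors and absorbers will be counted greedily. When passing from copies of $F$ to their vertex sets, we use that an $r$-set carries at most $r!$ copies.

\begin{fact}\label{fact:greedy}
Let $1/n\ll\theta,1/m,1/h$, let $X\subseteq V$ have size at most $h$, and let $j_1,\dots,j_a$ be positive integers with sum $m$. Choose disjoint sets $T_1,\dots,T_a\subseteq V\setminus X$ in turn, taking $T_i$ from a family of at least $\theta n^{j_i}$ sets of size $j_i$, which may depend on the earlier choices. Then at least $(\theta/2m)^mn^m$ different sets occur as $T_1\cup\dots\cup T_a$.
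\end{fact}

\begin{proof}
At step $i$ at most $(h+m)n^{j_i-1}\le\theta n^{j_i}/2$ sets are unavailable. So there are at least $(\theta/2)^mn^m$ sequences of choices, and at most $m^m$ of them share a union.
\end{proof}

We use Chernoff's bound $\PP[Y\le\EE Y/2]\le e^{-\EE Y/8}$ for binomial $Y$, and the following inequality.

\begin{lemma}[{\cite[Lemma 6.1]{LW}}]\label{lem:conc}
Let $S$ be a uniformly random $N$-subset of a finite set. Suppose that $f(S)$ changes by at most $b$ when one element of $S$ is exchanged for another. Then $\PP[|f(S)-\EE f(S)|\ge x]\le2\exp(-2x^2/(b^2N))$ for all $x>0$.
\end{lemma}

The next lemma is the only place where we use the definition of $\delta(F,\ell)$.

\begin{lemma}\label{lem:sample}
Let $1/N\ll\lambda,\gamma$ and put $\xi=\gamma/(8k)$. Let $H$ be $\gamma$-dense with $n\ge N$. With probability at least $1-e^{-\xi^2N}$, a uniformly random $N$-set $S\subseteq V$ has the following property.
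\begin{enumerate}[label=\textup{(S)}]
\item If $S'\subseteq S$ and $|S\setminus S'|\le\xi N$, then some $F$-packing in $H[S']$ misses at most $\lambda N$ vertices of $S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
List $S$ in random order and condition on the vertices in $\ell$ given positions. Their degree in $H[S]$, divided by $\binom{N-\ell}{k-\ell}$, has mean at least $\delta(F,\ell)+\gamma$. Exchanging or deleting one of the other vertices changes this ratio by at most $(k-\ell)/(N-\ell)$. By Lemma~\ref{lem:conc} and a union bound over the positions, $H[S]$ is $(\gamma/2)$-dense except with probability $2N^\ell e^{-\gamma^2N/(4k^2)}\le e^{-\xi^2N}$. Deleting at most $\xi N$ vertices lowers each ratio by at most $2k\xi=\gamma/4$. Thus $H[S']$ is $(\gamma/4)$-dense, and (S) follows because $|S'|\ge N/2$ is large.
\end{proof}

\section{A structural theorem}\label{sec:structural}

\begin{theorem}\label{thm:main}
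For all $d,q,t\in\mathbb N$ and $\gamma,\eta,\beta,\mu,c>0$ there is $C>0$ such that the following holds. Let $H$ be a $\gamma$-dense $k$-graph on $n$ vertices, and let $\mathcal P=\{V_0,V_1,\dots,V_d\}$ be a partition of $V$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item each $v\in V_0$ lies in at least $\eta n^{r-1}$ copies of $F$ that have no other vertex in $V_0$;
\item each of $V_1,\dots,V_d$ is $(\beta,t)$-closed and has at least $cn$ vertices;
\item the coset group $L_{\max}/L^\mu_{\mathcal P,F}(H)$ has order $q$.
\end{enumerate}
Then \eqref{eq:main} holds for all $p\in[0,1]$. If, in addition, every copy of $F$ in $H$ has a $\mu$-robust index vector, then the probability in \eqref{eq:main} is also at most $1/(rq)+Ce^{-p(1-p)n/C}$.
\end{theorem}

This contains \cite[Theorem 3.2]{HWZ}, with the same partition and the same $q$. That theorem restricts $p$ further, and its other hypotheses imply ours as follows.
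\begin{itemize}
\item Its degree threshold is the one for packings that miss at most a constant number of vertices. This is at least $\delta(F,\ell)$.
\item It assumes that $|V_0|\le\rho n$ with $\rho\ll\eta$, and that each $v\in V_0$ lies in at least $\eta n^{r-1}$ copies of $F$. At most $r!\,|V_0|n^{r-2}$ of these contain a second vertex of $V_0$, so (i) holds with $\eta/2$.
\item It assumes that the parts are $(\beta,t)$-closed within $H-V_0$. This gives (ii) with $\beta c^{tr-1}$ in place of $\beta$.
\end{itemize}

\subsection{The partition and its coset group}
In all three applications we shall check the following condition.
\begin{enumerate}[label=\textup{(R)}]
\item Every vertex lies in at least $\eta n^{r-1}$ copies of $F$, and among any $b+1$ vertices some two are $(\beta,t)$-reachable.
\end{enumerate}

We first record a consequence of Fact~\ref{fact:greedy}. Suppose that $1/n\ll\beta'\ll\beta,\eta,c,1/t$ and that every vertex lies in at least $\eta n^{r-1}$ copies of $F$. Then distinct vertices $u,v$ are $(\beta',2t)$-reachable in each of two cases.
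\begin{enumerate}[label=\textup{(R\arabic*)}]
\item They are $(\beta,t)$-reachable. In this case take a connector together with $t$ copies of $F$.
\item At least $cn$ vertices $w$ are $(\beta,t)$-reachable to both. In this case take such a $w$, a connector for $u,w$ and a connector for $w,v$.
\end{enumerate}

\begin{lemma}\label{lem:partition}
Let $1/n\ll\beta'\ll\beta,\eta,c,1/b,1/t$, where $2b^2c<1$. If $H$ satisfies \textup{(R)}, then $V$ has a partition $\{V_0,V_1,\dots,V_d\}$ with $1\le d\le b$ and $|V_0|\le2b^2cn$, in which each of $V_1,\dots,V_d$ is $(\beta',2^bt)$-closed and has at least $cn$ vertices.
\end{lemma}

\begin{proof}
Choose $\beta'=\beta_b\ll\dots\ll\beta_1\ll\beta_0=\beta$, and let $\Gamma_j$ be the graph of $(\beta_j,2^jt)$-reachable pairs. By (R1) and (R2), $\Gamma_j\subseteq\Gamma_{j+1}$, and two vertices with at least $cn$ common neighbours in $\Gamma_j$ are adjacent in $\Gamma_{j+1}$. The independence numbers of $\Gamma_0,\dots,\Gamma_b$ are non-increasing and lie in $\{1,\dots,b\}$, so those of $\Gamma_j$ and $\Gamma_{j+1}$ agree for some $j<b$.

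Let $I$ be a largest independent set of $\Gamma_{j+1}$. It is also a largest independent set of $\Gamma_j$, so every vertex outside $I$ has a $\Gamma_j$-neighbour in $I$. For $z\in I$, let $U_z$ consist of the vertices whose only $\Gamma_j$-neighbour in $I$ is $z$. Then $U_z$ is a clique of $\Gamma_j$, since two non-adjacent vertices of $U_z$ could replace $z$ in $I$. At most $\binom b2cn$ vertices have two $\Gamma_j$-neighbours in $I$. Let $V_1,\dots,V_d$ be the sets $U_z$ of size at least $cn$, and let $V_0$ be the rest of $V$. Then $|V_0|\le b+\binom b2cn+bcn\le2b^2cn<n$.
\end{proof}

The next lemma shows that the degree condition alone bounds the coset group.

\begin{lemma}\label{lem:index}
Let $1/n\ll\mu\ll c,\gamma,1/d$ and let $H$ be $\gamma$-dense. If $|V_0|\le\gamma n/(32k)$ and $|V_i|\ge cn$ for all $i\in[d]$, then the coset group $L_{\max}/L^\mu_{\mathcal P,F}(H)$ has order at most $r^{d-1}$.
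\end{lemma}

\begin{proof}
It suffices to find $d$ linearly independent robust vectors. Each has Euclidean length at most $r$, so by Hadamard's inequality they generate a subgroup of index at most $r^d$ in $\ZZ^d$.

Suppose instead that some nonzero $\mathbf y\in\mathbb R^d$ is orthogonal to all robust vectors. We may assume that $y_1=1$ and $|y_i|\le1$ for all $i$. Choose $\mu\ll1/N\ll\lambda\ll c,\gamma,1/d$, put $\xi=\gamma/(8k)$, and let $S$ be a uniformly random $N$-set. The expected number of copies of $F$ in $S\setminus V_0$ whose index vector is not robust is at most $(r+1)^d\mu N^r<1/2$. By Lemmas~\ref{lem:conc} and~\ref{lem:sample}, we can therefore fix $S$ that has no such copy, satisfies (S), and has $|S\cap V_0|\le\xi N/2$ and $|S\cap V_1|\ge cN/2$.

Let $S_1=S\setminus V_0$, and form $S_2$ from $S_1$ by deleting $\lceil3\lambda N\rceil$ vertices of $V_1$. By (S), each $S_j$ can be covered, apart from at most $\lambda N$ vertices, by disjoint copies of $F$ with robust index vectors. Hence $|\mathbf y\cdot\ii(S_j)|\le\lambda N$ for $j=1,2$. But $\mathbf y\cdot\ii(S_1)-\mathbf y\cdot\ii(S_2)\ge3\lambda N$, a contradiction.
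\end{proof}

\begin{corollary}\label{cor:main}
Let $1/n\ll\mu\ll c\ll\beta,\gamma,\eta,1/b,1/t$, and let $H$ be $\gamma$-dense and satisfy \textup{(R)}. For the partition of Lemma~\ref{lem:partition}, the coset group has order $q\le r^{b-1}$, and \eqref{eq:main} holds with this $q$ and with $C$ independent of $H$ and $p$.
\end{corollary}

\begin{proof}
We apply Theorem~\ref{thm:main}. Lemma~\ref{lem:partition} gives (ii), and Lemma~\ref{lem:index} gives (iii) with $q\le r^{d-1}$. Since $r!\,|V_0|\le\eta n/2$, condition (i) holds with $\eta/2$. There are boundedly many pairs $(d,q)$, so one $C$ serves for all of them.
\end{proof}

\subsection{$F$-factors: a proof of Theorem~\ref{thm:graph}}
We need the usual counting form of a theorem of Erd\H os~\cite{Erd}. If $J\subseteq V^a$ and $|J|\ge\theta n^a$, then at least $\theta^{r^a}n^{ar}$ of the $a\times r$ arrays of vertices have all their transversals in $J$. Here a transversal takes one entry from each row. To see this, replace the coordinates of a random $a$-tuple, one at a time, by $r$ independent copies. By Jensen's inequality, the probability that all transversals lie in $J$ is, after each step, at least the $r$th power of what it was before.

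\begin{proof}[Proof of Theorem~\ref{thm:graph}]
By Corollary~\ref{cor:main}, it is enough to verify (R) with $b=r-1$. Write $\chi=\chi(F)$. Since $(\chi-1)/\chi_{cr}(F)=1-\sigma(F)/r\le1-1/r$, any set of at most $\chi-1$ vertices has at least $(1/r+\gamma)n$ common neighbours.

Fix a vertex $u$, and let $\mathcal K$ be the set of ordered $(\chi-1)$-cliques in $N(u)$. Greedily, $|\mathcal K|\ge(n/r)^{\chi-1}$. Each member of $\mathcal K$ has at least $(1/r+\gamma)n$ common neighbours. By averaging, at least $(1/r+\gamma/3)n$ vertices $v\ne u$ have $\gamma|\mathcal K|/2$ or more members of $\mathcal K$ in their neighbourhood.

For such a $v$, let $J$ be the set of ordered $\chi$-cliques whose first $\chi-1$ vertices lie in $N(u)\cap N(v)$. Then $|J|\ge\theta n^\chi$ with $\theta=\gamma r^{-\chi}/2$. So at least $\theta^{r^\chi}n^{\chi r}/2$ arrays have all transversals in $J$ and have distinct entries different from $u$ and $v$. The rows of such an array form a complete $\chi$-partite subgraph, and either $u$ or $v$ can be added to the last row. Fix a proper $\chi$-colouring of $F$ and a vertex $x$ of the last colour. Assign the vertices of $F-x$ to distinct positions, using row $i$ for colour $i$. The entries in these positions form a connector for $u,v$, and each connector arises from at most $r!\,n^{\chi r-r+1}$ arrays. Thus $u,v$ are $(\beta,1)$-reachable with $\beta=\theta^{r^\chi}/(2\,r!)$. In particular, $u$ lies in at least $\beta n^{r-1}$ copies of $F$.

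Every vertex is therefore $(\beta,1)$-reachable to at least $(1/r+\gamma/3)n$ others. By inclusion--exclusion, among any $r$ vertices there are two that are both $(\beta,1)$-reachable to the same $\gamma n/(2r)$ vertices. By (R2) these two are $(\beta',2)$-reachable, for some $\beta'>0$ depending only on $F$ and $\gamma$.
\end{proof}

\subsection{Perfect matchings: a proof of Theorem~\ref{thm:matching}}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
In case (a) put $s=k$. In both cases, averaging gives $\delta_1(H)\ge(1/s+\gamma)\binom{n-1}{k-1}$. The links of any $s$ vertices then have total size at least $(1+\gamma)\binom n{k-1}$, so two of them share at least $\gamma s^{-2}\binom n{k-1}$ sets. These sets are connectors. Hence (R) holds with $b=s-1$ and $t=1$, and Corollary~\ref{cor:main} proves (a).

For (b), we show that the partition used in Corollary~\ref{cor:main} has $q\le d$, which suffices as $d\le s-1$. Let $A$ be the image of $\{\mathbf u_1,\dots,\mathbf u_d\}$ in $G=\ZZ^d/L$. Given $i_1,\dots,i_{k-1}\in[d]$, there are at least $(cn/2)^{k-1}$ sequences of distinct vertices from $V_{i_1},\dots,V_{i_{k-1}}$. Each is completed to an edge by at least $n/(2k)$ vertices outside $V_0$. As $\mu\ll c$, the vector $\mathbf u_{i_1}+\dots+\mathbf u_{i_{k-1}}+\mathbf u_i$ is robust for some $i\in[d]$. So the $(k-1)$-fold sumset of $A$ lies in $-A$, and since $k\ge3$ we get $|A+A|\le|A|$.

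Fix $a\in A$ and put $B=A-a$. Then $B\subseteq B+B$ and $|B+B|\le|B|$, so the finite set $B$ is a subgroup. The quotient $G/B$ is generated by $a$, and $ka\in a-A=B$. Therefore $kq=|G|\le k|B|\le kd$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Outline and the two main lemmas}
Let $H$ and $\mathcal P$ be as in Theorem~\ref{thm:main}. All constants in this section depend only on the parameters of that theorem. Put $G=\ZZ^d/L$ and $g=|G|=rq$.

By (i) and the pigeonhole principle, each $v\in V_0$ has a vector $\mathbf w_v$ with the following property: at least $\eta n^{r-1}/(r!\,r^d)$ sets $T\subseteq V\setminus V_0$ of size $r-1$ satisfy $\ii(T)=\mathbf w_v$ and span a copy of $F$ together with $v$. Define $\varphi\colon V\to G$ by
\[
\varphi(v)=\begin{cases}\mathbf u_i+L&\text{if }v\in V_i\text{ with }i\in[d],\\ -\mathbf w_v+L&\text{if }v\in V_0.\end{cases}
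\]
Write $\varphi(S)=\sum_{v\in S}\varphi(v)$, and call $S$ \emph{zero-sum} if $\varphi(S)=0$. The theorem follows from two statements: almost no zero-sum set fails to be factorable, and $V_p$ is zero-sum with probability close to $1/g$.

\begin{lemma}\label{lem:fixed}
There are $\kappa\in(0,1]$ and $N_0$ such that, whenever $N_0\le N\le n$, a uniformly random $N$-subset of $V$ is zero-sum but not factorable with probability at most $e^{-\kappa N}$.
\end{lemma}

\begin{lemma}\label{lem:fourier}
For all $p\in[0,1]$ we have $\bigl|\PP[\varphi(V_p)=0]-1/g\bigr|\le e^{-8cp(1-p)n/g^2}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditioned on its size, $V_p$ is uniformly distributed. By Lemma~\ref{lem:fixed}, the probability that it is zero-sum but not factorable is at most
\[
\EE\, e^{\kappa(N_0-|V_p|)}=e^{\kappa N_0}(1-p+pe^{-\kappa})^n\le e^{\kappa N_0}e^{-\kappa pn/2}.
\]
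Together with Lemma~\ref{lem:fourier}, this gives \eqref{eq:main}. If all copies of $F$ have robust index vectors, then they avoid $V_0$ and are zero-sum. In that case every factorable set is zero-sum, and Lemma~\ref{lem:fourier} gives the upper bound.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:fixed}}
A set $Z$ \emph{absorbs} a set $X$ if $Z\cap X=\emptyset$ and both $Z$ and $Z\cup X$ are factorable.

\begin{lemma}\label{lem:absorb}
There are $m\in\mathbb N$ and $\alpha>0$ such that, for large $n$, every zero-sum set $X$ with $|X|\le g$ is absorbed by at least $\alpha n^m$ sets of size $m$.
\end{lemma}

\begin{proof}
Put $X_0=X\cap V_0$. Since $X$ is zero-sum, there are robust vectors $\mathbf a_i$ and $\mathbf b_j$, with repetitions allowed, such that
\begin{equation}\label{eq:lattice}
\ii(X)-\sum_{v\in X_0}\mathbf w_v=\sum_i\mathbf a_i-\sum_j\mathbf b_j.
\end{equation}
Given $r,d,g$, there are finitely many possibilities for the left side and for the set of robust vectors. So we may assume that the number of terms on the right is bounded in terms of $r,d,g$.

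We now choose pairwise disjoint sets outside $X$. For each $v\in X_0$, choose $T_v$ as in the definition of $\mathbf w_v$, and let $T$ be the union of these sets. Choose a copy of $F$ for each $\mathbf a_i$ and each $\mathbf b_j$, with that index vector, and let $A$ and $B$ be the vertex sets covered by the two collections. By \eqref{eq:lattice}, the disjoint sets $A\cup T$ and $B\cup(X\setminus X_0)$ have the same index vector, and both avoid $V_0$. Hence there is a bijection $y\mapsto y'$ from the first to the second with $y$ and $y'$ always in the same part. For each $y\in A\cup T$, choose a connector $C_y$ of size $tr-1$ for $y,y'$.

Let $Z$ be the union of all the chosen sets. The partitions
\[
Z=B\cup\bigcup_{y}\bigl(C_y\cup\{y\}\bigr),\qquad
Z\cup X=A\cup\bigcup_{v\in X_0}\bigl(T_v\cup\{v\}\bigr)\cup\bigcup_{y}\bigl(C_y\cup\{y'\}\bigr)
\]
into factorable sets show that $Z$ absorbs $X$. Its size is a bounded multiple of $r$. Since $L\ne\{0\}$, some vector is robust, and by adding copies of $F$ with that index vector we can raise $|Z|$ to a value $m\ge r$ that is independent of $X$. Each set of size $j$ was chosen from a family of at least $\theta n^j$ sets, where $\theta=\min\{\eta/(r!\,r^d),\mu/r!,\beta\}$. Fact~\ref{fact:greedy} completes the proof.
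\end{proof}

We shall twice use the following observation. Among any $g$ elements of $G$, with repetitions allowed, some nonempty subfamily sums to zero, because two of the $g+1$ partial sums coincide.

\begin{proof}[Proof of Lemma~\ref{lem:fixed}]
Take $m$ and $\alpha$ from Lemma~\ref{lem:absorb}, put $\xi=\gamma/(8k)$ and $\zeta=\min\{\xi,\alpha/4\}$, and choose $1/N_0\ll\kappa\ll\lambda\ll\zeta,1/m,1/g$. Generate the random set as $S=\{v_1,\dots,v_N\}$, where $v_1,\dots,v_N$ is a uniformly random sequence of distinct vertices. With $K=\lfloor\zeta N/m\rfloor$, cut the first $Km$ terms into $K$ consecutive \emph{blocks} of size $m$.

\medskip\noindent
\textbf{Step 1: The blocks provide absorbers.}
Fix a set of at most $g$ positions, reveal the set $X$ of vertices in them, and suppose that $X$ is zero-sum. At least $K-g$ blocks use none of these positions. Reveal them one at a time. At every stage at most $g+\zeta N\le\alpha n/2$ vertices are known, and these meet at most $\alpha n^m/2$ sets of size $m$. The next block is a uniformly random $m$-set of the remaining vertices, so it absorbs $X$ with conditional probability at least $\alpha/2$.

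The number of blocks absorbing $X$ thus stochastically dominates $\operatorname{Bin}(K-g,\alpha/2)$, whose mean is at least $4\lambda N$. Apply Chernoff's bound, a union bound over the positions, and Lemma~\ref{lem:sample}. Except with probability
$(N+1)^ge^{-\lambda N/2}+e^{-\xi^2N}\le e^{-\kappa N}$,
the set $S$ satisfies (S) and
\begin{enumerate}[label=\textup{(A)}]
\item every zero-sum $X\subseteq S$ with $|X|\le g$ is absorbed by at least $2\lambda N$ blocks.
\end{enumerate}

\medskip\noindent
\textbf{Step 2: A zero-sum set $S$ satisfying (S) and (A) is factorable.}
Choose an $F$-factor in each factorable block. These cover at most $\xi N$ vertices, so by (S) they extend to an $F$-packing $M$ in $H[S]$ whose uncovered set $Y$ has size at most $\lambda N$.

Let $M'\subseteq M$ be a smallest subfamily for which $W=Y\cup V(M')$ is zero-sum. One exists, since $M$ itself qualifies. We have $|M'|<g$, as otherwise the observation would give a nonempty subfamily of $M'$ with sum zero, which could be dropped. Applying the observation repeatedly to vertices, split $W$ into nonempty zero-sum sets $X_1,\dots,X_a$ of size at most $g$. Here $a\le|W|\le\lambda N+rg$.

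Fewer than $g$ factorable blocks meet $W$, and $a+g\le2\lambda N$. By (A), we can choose distinct blocks $Z_1,\dots,Z_a$, all disjoint from $W$, such that $Z_i$ absorbs $X_i$. Each $Z_i$ is tiled by members of $M\setminus M'$. Replacing these members by an $F$-factor of $H[Z_i\cup X_i]$, for every $i$, turns $M\setminus M'$ into an $F$-factor of $H[S]$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:fourier}}

\begin{proof}[Proof of Lemma~\ref{lem:fourier}]
Let $\psi$ be a nontrivial character of $G$. The unit vectors generate $G$, so $\omega=\psi(\mathbf u_i+L)\ne1$ for some $i\in[d]$. As $\omega^g=1$, we have $|1-\omega|\ge2\sin(\pi/g)\ge4/g$. By independence,
\[
\bigl|\EE\,\psi(\varphi(V_p))\bigr|=\prod_{v\in V}\bigl|1-p+p\,\psi(\varphi(v))\bigr|
\le\bigl(1-p(1-p)|1-\omega|^2\bigr)^{|V_i|/2}\le e^{-8cp(1-p)n/g^2}.
\]
The lemma follows from $\PP[\varphi(V_p)=0]=\frac1g\sum_\psi\EE\,\psi(\varphi(V_p))$, where the sum is over all $g$ characters and the trivial one contributes $1/g$.
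\end{proof}

\section{Sharpness of the bounds}\label{sec:sharp}

\noindent\textbf{The value of $q$.}
Let $F=K_{1,r-1}$, so that $1-1/\chi_{cr}(F)=1/r$, and let $H$ be the disjoint union of $r-1$ cliques of equal order. For $\gamma<1/(r(r-1))$ and large $n$, this graph meets the degree condition of Theorem~\ref{thm:graph}. A set is factorable exactly when it meets every clique in a multiple of $r$ vertices. For fixed $p\in(0,1)$ this has probability $r^{1-r}+o(1)$. So the bound $q\le r^{r-2}$ cannot be lowered for any $r$.

\medskip\noindent\textbf{The range of $p$.}
Let $F=K_2$ and $H=K_n$, with the trivial partition, so that $q=1$. Then $H[p]$ has a perfect matching with probability $\frac12\bigl(1+(1-2p)^n\bigr)$. When $p(1-p)\le1/8$, this differs from $1/2$ by at least $\frac12e^{-4p(1-p)n}$, and it lies below $1/2$ if $n$ is odd and $p>1/2$. Thus the estimate $1/(rq)+o(1)$ of Theorem~\ref{thm:main} requires $p(1-p)n\to\infty$ in general, and the error term there has the right form up to the value of $C$.

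\end{document}
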